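# A short proof that models of univalent type theory present elementary ∞-toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apol and Petrowitsch proved that the ∞-localisation of a model of dependent type theory with enough univalent universes is an elementary ∞-topos, and that it has a subobject classifier if the model satisfies propositional resizing. We give a short proof. The main observation is that the ∞-categorical object of equivalences is a retract of the type-theoretic one. This can be checked in an ordinary homotopy category, and it implies univalence.

## 1. Introduction

**Previous results.** The localisation of a model of type theory has finite limits [AKL, Szu, Cis] and is locally cartesian closed [Kap]. The remaining difficulty is to show that a univalent universe stays univalent after localisation. Gepner and Kock proved this for combinatorial type-theoretic model categories [GK, Prop. 7.12]. Apol and Petrowitsch proved it for arbitrary models and deduced the theorem above [AP, Thm. 6.4].

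Theirs is the only proof I know of the general case. The two recent proofs of the internal language conjecture build on it. Petrowitsch quotes it [Pet, Thms. 2.14 and 2.19], and Maruyama reduces the univalence step to it [Mar, Prop. 2.3]. Both add that the classified maps are closed under diagonals.

The proof in [AP] compares three objects of equivalences: one in the model, one in a tribe, and one in an ∞-category. Each is assembled from exponentials and internal composition maps. The first is identified with the second (Lemma 4.26), and the third is shown to have the right universal property (§5.1). Localisation is then shown to carry the second to the third, one ingredient at a time, and to respect the identity equivalence (Prop. 5.13, Thm. 5.15). Subobject classifiers are likewise built in tribes and in ∞-categories, and then compared (§§4.3, 5.4).

**What is new.** The contribution is the proof, chiefly Proposition 3. Let $Q$ be the context of triples $(a,b:U,\ w:\mathrm{El}\,a\simeq \mathrm{El}\,b)$. Let $R$ be any object of the localisation that represents equivalences between such families.

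- The universal equivalence over $R$ can be written as a term. This gives a map $R\to Q$.
- The variable $w$ is an equivalence over $Q$. This gives a map $Q\to R$.

The composite is the identity of $R$. Type-theoretic univalence makes the first projection $Q\to U$ invertible, so its retract $R\to U$ is invertible. That is ∞-categorical univalence.

The argument never looks at how $R$ is built. It therefore needs no univalent tribes, no internal composition maps in the localisation, and no check that localisation respects transposes or identity equivalences. A single short lemma supplies both $R$ and the subobject classifiers. We use no result of [AP]. The facts about localisation that we cite, listed in §3, do not involve universes and are also inputs to [AP].

**Borrowed ideas.** Inside type theory, proving univalence by a retraction is due to Licata, following an observation of Escardó; see [OP], and also [BCH] and [KLi, §3.2]. Here we use it to pass from a model to its localisation. Lemma 1 is standard; compare [Kap] and [Mar, Prop. 2.3]. The representability in Lemma 2 is known [GK, Ras, AP]. Our proof of it uses the familiar fact that a type is contractible exactly when it is an inhabited proposition [HoTT, Lemma 3.11.3].

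## 2. The theorem

### Models

A *model* is a contextual category $\mathcal C$ with $\Sigma$-, $\Pi$- and $\mathrm{Id}$-structure, satisfying $\Pi$-$\eta$ and function extensionality [KL21, App. B]. We use type-theoretic notation for constructions in $\mathcal C$. We assume neither a unit type nor an $\eta$-rule for $\Sigma$. Put

$$\mathrm{Equiv}(A,B)=\sum_{f:A\to B}\Big(\sum_{g:B\to A}\mathrm{Id}(gf,1_A)\Big)\times\Big(\sum_{h:B\to A}\mathrm{Id}(fh,1_B)\Big).$$

Let $U$ be a closed type with a family $a:U\vdash \mathrm{El}\,a$. A type in context $\Gamma$ is *$U$-small* if it equals $\mathrm{El}\,a$ for some term $\Gamma\vdash a:U$. We call $U$ a *univalent universe*, or just a *universe*, if:

- the $U$-small types are closed under $\Sigma$, $\Pi$ and $\mathrm{Id}$;
- the canonical map $\mathrm{Id}_U(a,b)\to\mathrm{Equiv}(\mathrm{El}\,a,\mathrm{El}\,b)$ is an equivalence in context $a,b:U$.

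The model has *enough univalent universes* if every finite list of types, in arbitrary contexts, is small for a single universe.

A type $A$ in context $\Gamma$ is a *proposition* if $\mathrm{isProp}(A)=\prod_{x,y:A}\mathrm{Id}_A(x,y)$ has a term. Put $\mathrm{Prop}_U=\sum_{a:U}\mathrm{isProp}(\mathrm{El}\,a)$. A universe $V$ is a *successor* of $U$ if $U$ and $\mathrm{El}_U$ are $V$-small. A code for $\mathrm{El}_U$ is then a map $j:U\to V$ with $\mathrm{El}_V(ja)=\mathrm{El}_U\,a$. *Propositional resizing* says that the induced maps $\mathrm{Prop}_U\to\mathrm{Prop}_V$ are equivalences. The remark in §6 treats resizing along a fixed tower of universes.

### Elementary ∞-toposes

"Locally cartesian closed" includes having finite limits. Let $\mathcal D$ be such an ∞-category. We write $h\mathcal D$ for its homotopy category and $\mathcal D^{\simeq}$ for its maximal subgroupoid.

Call a map $e:X\times A\to B$ a *family of equivalences* if $(\mathrm{pr}_1,e):X\times A\to X\times B$ is invertible. Invertible maps are stable under pullback, so these families form a subpresheaf

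$$\mathrm{Eq}(A,B)\subseteq \mathrm{Map}(-\times A,B),$$

whose values are unions of components.

Given $p:E\to U$, let $E_1,E_2\in\mathcal D/(U\times U)$ be its pullbacks along the two projections. Form $\mathrm{Eq}(E_1,E_2)$ in this slice. Its value at $(a,b):X\to U\times U$ is the space of equivalences $a^*E\to b^*E$ over $X$. The map $p$ is *univalent* if the diagonal $U\to U\times U$, with the element $1_E$, represents this presheaf.

Maps from $(a,b)$ to the diagonal are paths from $a$ to $b$. So univalence says precisely that

$$\mathrm{Map}(X,U)\to(\mathcal D/X)^{\simeq},\qquad a\mapsto a^*E, \tag{1}$$

is fully faithful for every $X$.

Let $S_p$ be the class of pullbacks of $p$. Following [AP, Defs. 5.6 and 6.1], $\mathcal D$ is an *elementary ∞-topos* if every morphism lies in some $S_p$ with $p$ univalent and $S_p$ closed under composition and dependent products.

A *subobject classifier* is a monomorphism $\top$, with codomain $\Omega$, such that pulling back $\top$ identifies $\mathrm{Map}(X,\Omega)$ with the set of subobjects of $X$, for every $X$.

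> **Theorem.** Let $\mathcal C$ be a model with enough univalent universes, and let $\gamma:\mathcal C\to\mathcal L$ be its ∞-localisation at the homotopy equivalences.
>
> **(a)** $\mathcal L$ is an elementary ∞-topos. In fact, every finite list of morphisms lies in a single class $S_p$, with $p$ univalent, that is closed under composition, dependent products and diagonals.
>
> **(b)** If $\mathcal C$ satisfies propositional resizing, then $\mathcal L$ has a subobject classifier.

In particular, this applies to the syntactic category of a type theory with these rules. Fix $\mathcal C$ as in the theorem, and take $\gamma$ to be the identity on objects.

## 3. Cited background

A *fibration* is a map isomorphic to a composite of dependent projections. Let $\mathcal C(\Gamma)\subseteq\mathcal C/\Gamma$ be the full subcategory of fibrations. Up to isomorphism, its objects are the extensions $\Gamma.A_1.\cdots.A_n$ with $n\ge0$.

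Identity types give path objects, and hence homotopies, in $\mathcal C(\Gamma)$. In particular, $\mathrm{refl}:\Gamma.A\to\Gamma.A.A.\mathrm{Id}_A$ is a homotopy equivalence. Maps $X\to\Gamma.A$ over $\Gamma$ are terms of $A$ in context $X$, and two such terms $t,t'$ are homotopic exactly when $\mathrm{Id}_A(t,t')$ has a term.

**(F1)** $\mathcal C$ is a fibration category whose weak equivalences are the homotopy equivalences. A map in $\mathcal C(\Gamma)$ is a homotopy equivalence there if and only if it is one in $\mathcal C$. The 1-categorical localisation of $\mathcal C(\Gamma)$ at these maps is its quotient by the homotopy relation. See [AKL, Thm. 3.2.5], [Kap, §2], [KL18, §2] and [Joy, §3].

**(F2)** For a fibration $q:\Delta\to\Gamma$, the pullback functor $q^*:\mathcal C(\Gamma)\to\mathcal C(\Delta)$ has a right adjoint $\Pi_q$, given by $\Pi$-types. Both functors preserve homotopy equivalences [Kap, Prop. 5.4].

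**(F3)** As for any fibration category, $\mathcal L$ has finite limits, and $\gamma$ preserves the terminal object and pullbacks of fibrations [Cis, Prop. 7.5.6]. The induced functor $\mathcal C(\Gamma)\to\mathcal L/\Gamma$ is an ∞-localisation at the weak equivalences [Cis, Cor. 7.6.13].

## 4. Two lemmas

**Lemma 1.** Let $\Gamma$ be a context.

1. The functor $\mathcal C(\Gamma)\to h(\mathcal L/\Gamma)$ is full, preserves finite products, and identifies two maps exactly when they are homotopic. Hence a map of $\mathcal C(\Gamma)$ that is invertible in $\mathcal L$ has a homotopy inverse in $\mathcal C(\Gamma)$.
2. In $\mathcal L/\Gamma$ we have $\Gamma.A.B\simeq\Gamma.\Sigma(A,B)$, and every object is equivalent to $\Gamma.A$ for some type $A$.
3. $\mathcal L$ is locally cartesian closed. The dependent product of $\Gamma.A.B$ along $\Gamma.A\to\Gamma$ is $\Gamma.\Pi(A,B)$.

*Proof.* (1) By (F1) and (F3), the functor induces an equivalence from $\mathcal C(\Gamma)$ modulo homotopy to $h(\mathcal L/\Gamma)$. Products in $\mathcal C(\Gamma)$ are pullbacks of fibrations, so they are preserved.

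(2) Pairing $\Gamma.A.B\to\Gamma.\Sigma(A,B)$ has a homotopy inverse given by the two projections. By (F3), every object of $\mathcal L/\Gamma$ is equivalent to an extension of $\Gamma$. Repeated pairing reduces a nonempty extension to a single type. The empty extension is equivalent to $\Gamma.T$ for any contractible type $T$. One such type is $\sum_{f:U\to U}\mathrm{Id}(1_U,f)$, for any universe $U$.

(3) For a fibration $q$ we have adjunctions $q_!\dashv q^*\dashv\Pi_q$, where $q_!$ is composition with $q$. All three functors preserve weak equivalences. By the universal property of localisation, the functors, units, counits and triangle identities descend to the slices of $\mathcal L$ [Cis, Prop. 7.1.14]. Now $q_!$ descends to composition with $\gamma q$. So $q^*$ descends to pullback along $\gamma q$, and $\Pi_q$ descends to a right adjoint of that pullback. By (2), every morphism of $\mathcal L$ is equivalent to some $\gamma q$. ∎

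**Lemma 2.** Let $\mathcal D$ be a locally cartesian closed ∞-category and $u:Y\to Z$ a map in $\mathcal D/M$. There are monomorphisms $\mathrm{Mono}(u)\to M$ and $\mathrm{Inv}(u)\to M$ through which a map $x:X\to M$ factors exactly when $x^*u$ is a monomorphism, respectively invertible. Consequently, $\mathrm{Eq}(A,B)$ is representable for all $A,B\in\mathcal D$.

*Proof.* For a map $v:V\to W$ over $M$, let $\mathrm{Sec}(v)\in\mathcal D/M$ be its dependent product along $W\to M$. By adjunction, $\mathrm{Map}_{/M}(X,\mathrm{Sec}(v))$ is the space of sections of $x^*v$. This space is contractible when $x^*v$ is invertible. Let $d:Y\to Y\times_ZY$ be the diagonal, and put

$$\mathrm{Mono}(u)=\mathrm{Sec}(d),\qquad \mathrm{Inv}(u)=\mathrm{Sec}(d)\times_M\mathrm{Sec}(u).$$

The map $x^*d$ is the diagonal of $x^*u$. It has a retraction, so it has a section only if it is invertible. Thus $\mathrm{Map}_{/M}(X,\mathrm{Mono}(u))$ is contractible if $x^*u$ is a monomorphism, and empty otherwise. A monomorphism with a section is invertible. Thus $\mathrm{Map}_{/M}(X,\mathrm{Inv}(u))$ is contractible if $x^*u$ is invertible, and empty otherwise. This proves the first claim.

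For the second, take $M=B^A$ and $u=(\mathrm{pr}_1,\mathrm{ev}):M\times A\to M\times B$. Then $\mathrm{Inv}(u)$ represents $\mathrm{Eq}(A,B)$. ∎

## 5. Univalence survives localisation

**Proposition 3.** For every universe $U$, the map $p_U=\gamma(U.\mathrm{El}\to U)$ is univalent in $\mathcal L$.

*Proof.* Let $G=U\times U$ be the context $a,b:U$. Consider the objects

$$E_1=G.\mathrm{El}\,a,\qquad E_2=G.\mathrm{El}\,b,\qquad Q=G.\mathrm{Equiv}(\mathrm{El}\,a,\mathrm{El}\,b)$$

of $\mathcal C(G)$. By (F3), $G$ is also $U\times U$ in $\mathcal L$, and $E_1,E_2$ are the two pullbacks of $p_U$. All products below are taken over $G$.

By Lemma 1(3) and Lemma 2, the presheaf $\mathrm{Eq}(E_1,E_2)$ on $\mathcal L/G$ has a representing object $R$, with a universal family

$$\varepsilon:R\times E_1\to E_2.$$

By Lemma 1(1) and (2), we may take $R$ to be an extension of $G$ and $\varepsilon$ to be a map in $\mathcal C(G)$. Universality gives the following statement in the ordinary category $h(\mathcal L/G)$.

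> (∗) Every family of equivalences $X\times E_1\to E_2$ equals $\varepsilon\circ(\sigma\times1)$ for a unique $\sigma:X\to R$.

*Step 1: a map $k:Q\to R$.* Define $\tau:Q\times E_1\to E_2$ by $\tau(w,x)=\mathrm{fst}(w)(x)$. The remaining components of $w$, evaluated pointwise, give left and right homotopy inverses of $(\mathrm{pr}_1,\tau)$ over $Q$. So $\tau$ is a family of equivalences. By (∗) there is a map $k:Q\to R$ in $h(\mathcal L/G)$ with

$$\varepsilon\circ(k\times1)=\tau.$$

*Step 2: a map $i:R\to Q$.* The map $(\mathrm{pr}_1,\varepsilon):R.\mathrm{El}\,a\to R.\mathrm{El}\,b$ is invertible in $\mathcal L$. By Lemma 1(1) it has a homotopy inverse in $\mathcal C(R)$. Abstracting both maps gives functions $f=\lambda x.\varepsilon(x)$ and $g$ in context $R$. Function extensionality turns the two homotopies into terms $\alpha:\mathrm{Id}(gf,1)$ and $\beta:\mathrm{Id}(fg,1)$. The term

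$$\big(f,((g,\alpha),(g,\beta))\big):\mathrm{Equiv}(\mathrm{El}\,a,\mathrm{El}\,b)$$

is a map $i:R\to Q$ over $G$. By the computation rules for $\Sigma$ and $\Pi$,

$$\tau\circ(i\times1)=\varepsilon.$$

*Step 3: the retraction.* The two equations give $\varepsilon\circ(ki\times1)=\varepsilon$. By uniqueness in (∗), $ki=1_R$ in $h(\mathcal L/G)$.

Now regard all objects as lying over $U$, through the first projection $G\to U$. By univalence in $\mathcal C$, the object $Q$ is homotopy equivalent over $G$ to $G.\mathrm{Id}_U(a,b)$. Reflexivity $U\to G.\mathrm{Id}_U(a,b)$ is a homotopy equivalence over $U$. So $Q$ is terminal in $\mathcal L/U$, and hence so is its retract $R$. That is, $R\to U$ is invertible.

Let $\delta:U\to R$ classify $1_{U.\mathrm{El}}$. It lies over the diagonal $U\to G$, so it is a section of the invertible map $R\to U$. Hence $\delta$ is invertible, which says that $p_U$ is univalent. ∎

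## 6. Proof of the theorem

For a universe $U$, write $S_U=S_{p_U}$. By Lemma 1(1) in the empty context, every map $\Gamma\to U$ in $\mathcal L$ is homotopic to $\gamma a$ for some term $\Gamma\vdash a:U$. By (F3), the pullback of $p_U$ along $\gamma a$ is $\Gamma.\mathrm{El}\,a\to\Gamma$. Therefore:

> (∗∗) A map $X\to\Gamma$ lies in $S_U$ if and only if it is equivalent in $\mathcal L/\Gamma$ to $\Gamma.A$ for a $U$-small type $A$.

**Part (a).** By Lemma 1(3), $\mathcal L$ is locally cartesian closed. Given finitely many morphisms, represent them by types using Lemma 1(2), and choose a universe $U$ for which these types are small. The morphisms lie in $S_U$ by (∗∗), and $p_U$ is univalent by Proposition 3.

Let $f:X\to\Gamma$ and $g:Y\to X$ lie in $S_U$. By (∗∗) we may replace $X$ by $\Gamma.A$ with $A$ small, composing $g$ with the equivalence. By (∗∗) again we may replace $Y$ by $\Gamma.A.B$ with $B$ small. Lemma 1 gives

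$$fg\simeq\big(\Gamma.\Sigma(A,B)\to\Gamma\big),\qquad \Pi_f\,g\simeq\big(\Gamma.\Pi(A,B)\to\Gamma\big).$$

Reflexivity identifies the diagonal of $f$ with $\Gamma.A.A.\mathrm{Id}_A\to\Gamma.A.A$. All three types are small, so all three maps lie in $S_U$. ∎

**Part (b).** Fix a universe $U$. Regard $p_U$ as a map to the terminal object of $\mathcal L/U$, and put $\Omega_U=\mathrm{Mono}(p_U)$. By Lemma 2 and the full faithfulness of (1), the composite

$$\mathrm{Map}(X,\Omega_U)\to\mathrm{Map}(X,U)\to(\mathcal L/X)^{\simeq}$$

is fully faithful, and its essential image consists of the monomorphisms in $S_U$. Mapping spaces between monomorphisms into $X$ are empty or contractible, so this image is equivalent to a set of subobjects. Thus the pullback of $p_U$ to $\Omega_U$ is a monomorphism that classifies the monomorphisms in $S_U$. It remains to show that every monomorphism lies in $S_U$.

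The map $\Gamma.A\to\Gamma$ is a monomorphism in $\mathcal L$ exactly when its diagonal is invertible. This holds exactly when the two projections $\Gamma.A.A\to\Gamma.A$ agree in $h(\mathcal L/\Gamma)$. By Lemma 1(1), that means $A$ is a proposition. So by Lemma 1(2) and (∗∗), it suffices to prove:

> (†) Every proposition is homotopy equivalent, over its context, to a $U$-small type.

Let $A$ be a proposition in context $\Gamma$. Choose a universe $V$ for which $U$, $\mathrm{El}_U$ and $A$ are small. Then $V$ is a successor of $U$, and there is a term $\Gamma\vdash c:\mathrm{Prop}_V$ with $\mathrm{El}_V(\mathrm{fst}\,c)=A$. Resizing gives a term $\Gamma\vdash c':\mathrm{Prop}_U$ and a path from $j(\mathrm{fst}\,c')$ to $\mathrm{fst}\,c$. Transport along this path is a homotopy equivalence $\mathrm{El}_U(\mathrm{fst}\,c')\simeq A$. ∎

**Remark (forms of resizing).** In [AP, Defs. 3.13 and 3.15], resizing is written for successive universes $U_n,U_{n+1}$. Successors are not unique, and in §2 we read the axiom as applying to any choice of successor.

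One may instead impose it along one fixed tower $U_0,U_1,\dots$. The last paragraph of the proof, applied to the composite equivalence $\mathrm{Prop}_{U_0}\to\mathrm{Prop}_{U_n}$, then shows that $\Omega_{U_0}$ classifies every monomorphism in $\bigcup_n S_{U_n}$. This is exactly what the proof in [AP] establishes. It covers all monomorphisms when every type lies in the tower, which is the convention of [HoTT] and [Pet]. So part (b) holds under either reading.

For a single tower that need not contain every type, the axiom has no content. Start from a tower in which $U_0$ contains a closed contractible type, and pass to the subuniverses of contractible types. These are themselves contractible, and they form a tower of universes along which resizing holds automatically.

Finally, the proof uses resizing only through (†), and no weaker hypothesis is possible. If $\mathcal L$ has a subobject classifier, that map lies in some $S_U$. Then so does every monomorphism, and (†) holds for $U$ by (∗∗) and Lemma 1(1).
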